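\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\rr}{\mathfrak r}
\renewcommand{\L}{\Lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Hochschild cohomology of special biserial algebras]{The Hochschild cohomology ring modulo nilpotence of a special biserial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any special biserial algebra over any field, we show that the Hochschild cohomology ring modulo nilpotence has finitely many minimal primes and Krull dimension at most two, and we identify its components of dimension two. We then give a necessary and sufficient condition for this ring to be finitely generated. This determines which special biserial algebras satisfy the conjecture of \cite{SS}. The conjecture holds whenever the Krull dimension is less than two, and it fails, over every field, for an algebra of dimension ten.
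\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and let $\L=KQ/I$ be an indecomposable special biserial algebra. Thus $I$ is admissible, at most two arrows start and at most two end at each vertex, and for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\beta'$ with $\beta'\alpha\notin I$. Modules are right modules, and $\alpha\beta$ means $\alpha$ followed by $\beta$. We study the commutative ring $\HH^*(\L)/\N$, where $\N$ is generated by the homogeneous nilpotent elements.

Snashall and Solberg \cite{SS} conjectured that this ring is finitely generated for every finite-dimensional algebra. Snashall and Taillefer \cite{ST} treated a family $\L_N$ of self-injective special biserial algebras. They proved that $\HH^*(\L_N)$ is finitely generated and that $\HH^*(\L_N)/\N$ has Krull dimension two, and they raised the problem of the conjecture for all special biserial algebras. The conjecture holds for monomial algebras \cite{GSS}. Further self-injective families were studied in \cite{ST2,ES,E,F,I}. For arbitrary algebras the conjecture is false, by an example of Xu \cite{X,Sn}, and Wang and Zhou \cite{WZ} have given a symmetric counterexample. Neither of these two algebras is special biserial.

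This paper solves the problem of \cite{ST}, with no assumption on $K$ and no assumption of self-injectivity. We work in the universal cover of $\L$, with group $G$. The syzygies of a simple module can grow only along certain periodic doubly infinite strings, which we encode as \emph{axes}. An axis along which they do grow is \emph{resonant} if a scalar, formed from the coefficients of the relations, is a root of unity. We show that $\HH^*(\L)/\N$ has one component of dimension two for each $G$-orbit of resonant axes, and finitely many other components, all of dimension at most one.

Each resonant axis determines a cone in a subgroup $\Z^2$ of $G$. Every interior rational ray of this cone carries a non-nilpotent Hochschild class. The boundary ray through an element $g$ carries one precisely when two conditions hold. The first is a Gorenstein condition in the direction of $g$, namely
\[
\Ext^*(S_i,P_{g^kj})=0=\Ext^*(I_j,S_{g^ki})\qquad (k\gg0)
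\]
for all $j$ and all vertices $i$ linked to the axis. The second is that a certain character of the centraliser of $g$ has finite order. The ring $\HH^*(\L)/\N$ is finitely generated if and only if all these boundary rays satisfy both conditions (Theorem~\ref{main}). When they do not, $\HH^*(\L)$ is not finitely generated either. When they do, we make no claim about the nilpotent part of $\HH^*(\L)$.

Both conditions have precedents. The Gorenstein property governs the finiteness conditions (Fg) for monomial algebras \cite{DGT}, and roots of unity play a similar role in \cite{BGMS,ES}. Our rule for syzygies is a form of the usual string calculus \cite{BR} (compare \cite{AG}), and the maps in Proposition~\ref{periodic} are graph maps as in \cite{CB}. The decomposition in Section~3 is the analogue for Galois coverings of the centraliser decomposition for group algebras; see \cite{CR}.

The paper is arranged as follows. Section~1 describes the minimal resolutions of the simple modules, and Section~2 their behaviour along an axis. Section~3 embeds $\HH^*(\L)/\N$ in a finite product of domains. Section~4 constructs the non-nilpotent classes. Section~5 treats finite generation and gives the counterexample, and Section~6 collects the results.

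\section{Minimal projective resolutions of the simple modules}

\subsection{The universal cover}

It is well known (see \cite{SW}) that $I$ is generated by paths and by binomials $u-\lambda u'$, with $\lambda\in K^*$. Here $u,u'$ are parallel paths with different first arrows and different last arrows, and each spans the socle of a projective-injective module. By adding arrows to $Q$ and putting them in $I$, we arrange that exactly two arrows start and exactly two end at each vertex. Choose a permutation $\sigma$ of the arrows such that $\sigma\alpha$ starts where $\alpha$ ends, and $\alpha\beta\in I$ for $\beta\ne\sigma\alpha$.

Attach a disc to $Q$ along $u$ and $u'$ for each binomial. Let $G$ be the fundamental group of this $2$-complex and $\tilde Q$ the $1$-skeleton of its universal cover. Let $A$ be the path algebra of $\tilde Q$ modulo the lifted relations. Unless stated otherwise, vertices and modules are now those of $A$. We write $S_i,P_i,I_i$ for the simple, projective and injective modules at $i$.

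A \emph{line} is a doubly infinite path $\dots,\alpha,\sigma\alpha,\dots$ in $\tilde Q$. A vertex $v$ is \emph{binomial} if a binomial starts there, and then $\nu v$ denotes its terminus. A \emph{wall} is a maximal chain $\dots,v,\nu v,\dots$, possibly with a single vertex. A wall is either doubly infinite or has at most $|Q_0|$ vertices, and all its vertices lie on the same two lines. Let $T$ be the graph whose nodes are the lines and whose edges are the walls.

To describe $T$, separate the cycles of $\sigma$ into disjoint circles, and join the two copies of each vertex of $Q$ by an interval. The discs become squares, which fit together into ribbons. The boundary of a closed ribbon winds positively around the circles. We obtain a graph of spaces with $\pi_1$-injective edge maps. By Bass--Serre theory \cite{ScW}, \emph{$T$ is a tree}, each line is an embedded copy of $\Z$, and the universal cover is contractible. In particular $G$ is torsion-free.

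Also $\tilde Q$ has no oriented cycles. Indeed, the part of a cycle on an outermost line runs between vertices of one wall, so it can be moved to the adjacent line. Repeating this would give a cycle on a single line.

On a given line we use the natural order, write $v+1$ for the successor of $v$, and write $[v,w]$ for the path from $v$ to $w$. Put $f(v)=\nu v$ if $v$ is binomial. Otherwise let $f(v)$ be the first $w$ on the line with $[v,w]=0$. A basis of $A$ consists of the paths $[v,w]$ with $w<f(v)$, and one path $[v,\nu v]$ for each binomial $v$. Moreover
\begin{equation}\label{mono}
f(v)\le f(v+1),\quad\text{with strict inequality if $v$ is binomial.}
\end{equation}

By contractibility we may rescale the arrows of $\tilde Q$ so that every $\lambda$ becomes $1$. Then $A$ is defined over $\Z$. Besides its covering action, an element $g\in G$ acts on $A$ by permuting the rescaled arrows; call this automorphism $g^\natural$. There are scalars $\theta_g(i)$, unique up to a common factor, with $g(\alpha)=\theta_g(j)\theta_g(i)^{-1}g^\natural(\alpha)$ for each arrow $\alpha\colon i\to j$. If $gh=hg$, then
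\[
q(g,h)=\frac{\theta_g(hi)\,\theta_h(i)}{\theta_h(gi)\,\theta_g(i)}
\]
is independent of $i$. It is alternating, multiplicative in each variable, and lies in the group generated by the coefficients $\lambda$.

\subsection{Syzygies}

A \emph{zigzag} is a sequence of vertices lying on consecutive walls of a geodesic in $T$. Its vertices are alternately called \emph{tops} and \emph{relations}. We require $v<w<f(v)$ on the common line whenever a top $v$ is next to a relation $w$. We identify the zigzag with the cokernel of the map $\bigoplus P_w\to\bigoplus P_v$ with entries $\pm[v,w]$. For example, $S_i$ has top $i$, with a relation $i+1$ for each non-zero arrow starting at $i$.

\begin{lemma}\label{syz}
The syzygy of a zigzag is the direct sum of the zigzags, called its children, which are obtained as follows.
\begin{enumerate}[\rm(1)]
\item The relations become tops. A relation $w$ at an end acquires the new neighbour $w+1$ on its outer line.
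\item A binomial top $v$ with two neighbours is replaced by $\nu v$.
\item Any other top $v$ is replaced, separately on each line which carries a neighbour, by $f(v)$ if $v$ is not binomial, and by $f(v)+1$ if it is.
\item A new relation equal to $f(w)$, where $w$ is its neighbour, is deleted.
\end{enumerate}
There is one exception. If a binomial top $w$ is left without neighbours, then the corresponding child is $P_w/\soc P_w$.
\end{lemma}

\begin{proof}
The syzygy is generated by the elements $\sum_v\pm[v,w]$, one for each relation $w$. Multiplying such an element by a non-trivial path $[w,y]$ gives $\pm[v,y]$ if $w$ has a neighbour $v$ on that line, and $0$ otherwise. The non-zero elements so obtained are independent, except that $\soc P_v$ is reached twice in case (2). This gives the relations in (1)--(3), and they are at most $f(w)$ by \eqref{mono}. Finally, $[w,f(w)]$ is either zero or spans $\soc P_w$, in which case it follows from any other relation at $w$.
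\end{proof}

We count $P_w/\soc P_w$ as a zigzag with top $w$, relation $\nu w$ and child $S_{\nu w}$. A non-binomial top with two neighbours is called a \emph{cut}. It is the last vertex of its wall, and distinct children are separated by cuts.

Lemma~\ref{syz} gives the minimal resolution $R(i)$ of $S_i$, and it is valid over $\Z$. If $P_y$ occurs in $R(i)$, we call $y$ a \emph{generator} and write $y\in R(i)$. Two generators are \emph{adjacent} if they are neighbours in a zigzag.

\begin{lemma}\label{sep}
No descendant of a zigzag meets the wall of one of its cuts. Each vertex occurs at most once in $R(i)$, and two generators of the same degree never lie on a common line.
\end{lemma}

\begin{proof}
We claim that there is no oriented path from a relation $w$ to a top $v$ of the same zigzag. Take such a pair as close together as possible. They are not neighbours, since $\tilde Q$ has no cycles. So the zigzag reads $v,w',v',\dots,w$. The path passes through the wall of $w'$, and it does so before $w'$, because $v<w'$. By \eqref{mono}, $w'<f(v')$ implies $\nu^{-1}w'<v'$. Hence there is a path from $w$ to $v'$, contradicting the choice of $v$.

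Every later generator is reached by an oriented path from a relation. So a top never recurs among the descendants, and neither does any vertex on the wall of a cut. Descendants of different children therefore stay strictly on opposite sides of such a wall. The remaining assertions follow, since two tops of one zigzag have no line in common.
\end{proof}

Thus, over $\Z$, the group $\Ext^*(S_i,S_y)$ is $\Z$ if $y\in R(i)$ and is zero otherwise. In the first case we speak of its \emph{basis element}, which is unique up to sign.

Consider a map $F$ between complexes of this kind, possibly shifted or truncated. If $v$ is a generator of both, in corresponding degrees, then the component $P_v\to P_v$ is a scalar $F_v$, the \emph{top entry} at $v$. Top entries are multiplicative and invariant under homotopy.

\begin{lemma}\label{prop}
If $F$ is a chain map and $v,w$ are adjacent in both complexes, then $F_v=\pm F_w$.
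\end{lemma}

\begin{proof}
No non-zero path joins two different generators of the same degree. So the $(v,w)$ entries of $dF$ and $Fd$ are $\pm F_w[v,w]$ and $\pm F_v[v,w]$.
\end{proof}

\begin{lemma}\label{free}
Over $\Z$, the groups $\Ext^*(S_i,P_j)$ are free.
\end{lemma}

\begin{proof}
By Lemma~\ref{sep}, each term of $\Hom(R(i),P_j)$ has rank at most two, with at most one basis vector for each line through $j$. The differentials have entries $0,\pm1$, and they are diagonal when both ranks are two.
\end{proof}

\subsection{Branches}\label{branches}

A \emph{branch} is a sequence $U_0=S_i,U_1,U_2,\dots$ in which $U_{m+1}$ is a child of $U_m$. The \emph{length} of $U_m$ is its number of vertices. A branch enters a new wall only at an end, as a relation. Each end grows by at most one vertex per step, and the branch stays on a finite wall for at most $2|Q_0|$ steps. Hence the vertices of $U_m$ on finite walls, and in particular the cuts, are within bounded distance of the ends.

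There is therefore a constant $c$ such that no $U_m$ has two children of length greater than $c$. Call a zigzag \emph{long} if its length exceeds $c$, and \emph{short} otherwise. Up to $G$ there are finitely many short zigzags. So there are finitely many \emph{long sequences}, obtained from a short zigzag by always passing to a long child. An infinite branch either has infinitely many short members or is eventually a long sequence.

An \emph{axis} is a doubly infinite geodesic in $T$ which consists of infinite walls and is translated non-trivially by some $h\in G$. An end of a branch is \emph{advancing} along this axis if, for some such $h$, some $p>0$ and some vertex $y$ on the axis, it arrives at $y,hy,h^2y,\dots$ at intervals of $p$ steps, repeats its motion under $h$, and never retreats past these walls.

Number the vertices of each $U_m$ consecutively from left to right, so that numbers are inherited in Lemma~\ref{syz}. Let $b_m$ be the number of the right end.

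\begin{lemma}\label{ends}
Suppose that the lengths in a branch tend to infinity. Then the right end is advancing, or the differences $b_{m'}-b_m$, for $m'\ge m$, are bounded above. The same holds on the left, and at least one end is advancing. All but boundedly many vertices of $U_m$ lie on the rays traced by the advancing ends.
\end{lemma}

\begin{proof}
Eventually the two ends are too far apart to affect each other. When the right end then enters an infinite wall, its motion until it retreats past that wall depends only on the vertex of entry and its outer line. These pairs form $2|Q_0|$ orbits under $G$.

If $b_{m'}-b_m$ is large, then $U_{m'}$ meets more than $2|Q_0|$ infinite walls which the right end has entered since time $m$ and has not left. Two of the entries correspond under some $h\in G$. The motion between them then repeats for ever, so the end is advancing. If neither end were advancing, the lengths would be bounded. The last assertion holds because an end which is not advancing accounts for boundedly many vertices of $U_m$, as do the periodic excursions of an advancing end.
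\end{proof}

\section{The resolutions along an axis}

\subsection{Planes}

Let $T_0$ be a connected component of the subgraph of $T$ formed by the infinite walls, and let $G_0$ be its stabiliser. By \eqref{mono}, $\nu$ preserves the order of those vertices of a line which lie on infinite walls. So any two such walls interlace.

Since $Q$ is finite, some $g_0\in G$ acts as $\nu^{m_0}$, with $m_0>0$, on one wall of $T_0$ and fixes both lines through it. Two order-preserving bijections of $\Z$ which agree at a point are equal. Hence $g_0$ acts as $\nu^{m_0}$ on every wall of $T_0$, and it is central in $G_0$. The fixed subtree of each non-trivial power of $g_0$ is $T_0$, as finite walls have trivial stabilisers.

Let $\gamma=(\omega_b)_{b\in\Z}$ be a doubly infinite geodesic in $T_0$. A vertex $y\in\omega_b$ is said to be \emph{on $\gamma$}, and we put $x(y)=b$. On each of $\omega_{b\pm1}$ there is a unique $y'$ with $y<y'<\nu y$. Define degrees, up to a constant, by $n(y')=n(y)+1$. The vertices in two consecutive degrees form an infinite zigzag. By Lemma~\ref{syz} these zigzags form an exact complex $Y$ of projectives, the \emph{plane} of $\gamma$. Lemma~\ref{prop} applies to planes too.

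If $\gamma$ is an axis, let $L$ be the group of elements which preserve $\gamma$ and its orientation. Each $g\in L$ adds a constant $(x(g),n(g))$ to the coordinates $(x,n)$. This embeds $L$ in $\Z^2$ with finite index. We call $g$ \emph{vertical} if $x(g)=0$.

\begin{lemma}\label{overlap}
For each axis $\gamma$ there is a constant $D$ such that $h\gamma=\gamma$ whenever $h\in G$ and these two axes share more than $D$ walls.
\end{lemma}

\begin{proof}
Fix $h_1$ translating $\gamma$. Let $h_2=hh_1^{\pm1}h^{-1}$, with the sign chosen so that both elements move the common segment in the same direction. If the segment is long enough, the elements $h_1^{-s}h_2^s$, for $0\le s\le m_0$, fix its first wall. Two of them then agree modulo $\langle g_0\rangle$. So $h_1^s\in h_2^s\langle g_0\rangle$ for some $s>0$, and the axes coincide.
\end{proof}

The \emph{$T_0$-branch} of $S_i$ is obtained by following, at each cut, the side which contains $T_0$. By Lemma~\ref{sep} it contains every generator which lies on a line of $T_0$.

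\begin{lemma}\label{barrier}
Let $j$ be on a doubly infinite geodesic $\gamma$ in $T_0$, with coordinates $(0,0)$. There are increasing intervals $[x_m^-,x_m^+]\ni0$ such that the member $U_m$ of the $T_0$-branch of $S_j$ agrees with $Y$ on the corresponding walls. The vertex $v$ of $U_m$ on the rightmost of these walls is either
\begin{enumerate}[\rm(i)]
\item a relation at the end of $U_m$, or
\item followed by a vertex $w<w'$, where $w'$ is the next vertex in the zigzag of $Y$.
\end{enumerate}
The same holds on the left, and for any advancing end and its axis.
\end{lemma}

\begin{proof}
This is clear for $m=0$. In case (i), $v$ becomes a top with the neighbour $v+1$. This gives (ii), or (i) on the next wall. In case (ii) with $v$ a top, $v$ is replaced by $\nu v$ and (ii) persists.

In case (ii) with $v$ a relation, the top $w$ is replaced by $f(w)$, or possibly by $f(w)+1$ if $w$ is binomial. By \eqref{mono} the new vertex is at most $\nu w'<f(v)$, so it is not deleted. It can equal $\nu w'$ only if it arises from Lemma~\ref{syz}(3), and then it is at an end. Again we have (ii), or (i) on the next wall.
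\end{proof}

\begin{lemma}\label{plane}
Let $j,y$ be on $\gamma$, with $y\in R(j)$. Then $y$ has degree $n(y)-n(j)$. Let $\pi_j\colon Y_{\ge n(j)}\to R(j)$ lift the projection onto $S_j$, and let $\Phi$ lift the basis element of $\Ext^*(S_j,S_y)$. Both maps have top entries $\pm1$ at all generators of their targets which are on $\gamma$.
\end{lemma}

\begin{proof}
The assertions on the degree and on $\pi_j$ follow from Lemmas~\ref{barrier} and~\ref{prop}. The assertion on $\Phi$ follows because $\Phi\pi_j$ is homotopic to $\pm\pi_y$.
\end{proof}

\subsection{The cone of an axis}

\begin{proposition}\label{cone}
For each axis $\gamma$ there is a cone
\[
C_\gamma=\{(x,n): n\ge0,\ s_-n\le x\le s_+n\},\qquad s_-\le0\le s_+\ \text{rational},
\]
with the following property. Let $i,j$ be vertices, at least one of which is on $\gamma$. Outside a bounded neighbourhood of the lines $x=s_\pm n$, the set $\{g\in L: gj\in R(i)\}$ agrees with $L\cap C_\gamma$ if both are on $\gamma$, and is empty otherwise. If $s_-<0<s_+$, then $G_0$ preserves $\gamma$.
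\end{proposition}

\begin{proof}
Let $i$ be on $\gamma$ and apply Lemma~\ref{barrier} to $S_i$. If $x_m^+$ is unbounded, then the right end arrives at each successive wall in state (i). Two vertices of arrival lie in one $L$-orbit, so the end is advancing. In any case $x_m^+=s_+(i)m+O(1)$, with $s_+(i)$ rational.

Lemma~\ref{plane} gives $s_+(y)\le s_+(i)$ for $y\in R(i)$ on $\gamma$. Since $\nu i\in R(i)$ and $s_+(g_0i)=s_+(i)$, the function $s_+$ is constant on each wall. If $s_+(i)>0$, then the vertices of arrival $y$ satisfy $s_+(y)=s_+(i)$, and they meet every $L$-orbit of walls. So $s_+$ is independent of $i$, and likewise $s_-$. This settles the case where $j$ is also on $\gamma$.

Suppose $j$ is not on $\gamma$. If $j$ is not on a line of $T_0$, it is separated from $T_0$ by a finite wall $\omega$ on such a line, and $gj\in R(i)$ forces a generator on $g\omega$. So we may assume that $j$ is on a line of $T_0$. A generator $gj$ then lies in some $U_m$, to the right, say, of the part on $\gamma$. If $s_+>0$, these vertices form finitely many orbits under an element of $L$ on the line $x=s_+n$. If $s_+=0$, then $x(g)$ is bounded.

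The same argument for the opposite algebra treats the case where only $j$ is on $\gamma$. It gives the same cone, as one sees by taking $i=j$.

If $G_0$ does not preserve $\gamma$, then the line between some $\omega_b$ and $\omega_{b+1}$ carries a third wall $\omega$ which begins a ray in $T_0$. Take $y<y'<\nu y$ on this line, with $y\in\omega_b$ and $y'\in\omega_{b+1}$. Suppose $\omega$ has a vertex between $y$ and $y'$. Lemma~\ref{barrier}, for the geodesic which turns from $\omega_b$ into $\omega$, shows that $R(y)$ never reaches $\omega_{b+1}$. So $s_+=0$. Otherwise $\omega$ has a vertex between $y'$ and $\nu y$, and similarly $s_-=0$.
\end{proof}

\begin{definition}
An axis is \emph{wide} if $s_-<s_+$. It is \emph{resonant} if it is wide and the values of $q$ on $L\times L$ are roots of unity.
\end{definition}

The wide axes are exactly the axes of advancing ends. Each is determined by a vertex of entry and a line through it, so they form finitely many $G$-orbits.

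Let $\gamma$ be wide and let $g\ne1$ be in $L\cap C_\gamma$. If $g$ is vertical, we take it to be a power of $g_0$. The centraliser $Z_g$ is then $G_0$ if $g$ is vertical, and $L$ otherwise. Call $i$ and $j$ \emph{linked} if $g^kj\in R(i)$ for infinitely many $k>0$, or if this holds with $i,j$ interchanged. Let $\Sigma_g$ be the smallest $Z_g$-stable set which contains the vertices on $\gamma$ and is closed under linking. By Lemma~\ref{barrier} and Proposition~\ref{cone}, each vertex on $\gamma$ is linked to some vertex. Hence so is each element of $\Sigma_g$.

\begin{definition}\label{regular}
The ray through $g$ is \emph{regular} if the following conditions hold.
\begin{enumerate}[(R1)]
\item For each $i\in\Sigma_g$ and each vertex $j$,
\[
\Ext^*(S_i,P_{g^kj})=0=\Ext^*(I_j,S_{g^ki})\quad\text{for }k\gg0.
\]
\item The character $q(g,-)\colon Z_g\to K^*$ has finite order.
\end{enumerate}
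\end{definition}

Neither $\Sigma_g$ nor these conditions change if $g$ is replaced by a positive power.

\subsection{Periodicity on the boundary of the cone}

\begin{proposition}\label{periodic}
Let $g$ lie on a boundary ray of $C_\gamma$, and suppose that $g^kj\in R(i)$ for some $j$ and infinitely many $k>0$. Then there are $a,p,r>0$ and a set $W$ of generators of $R(i)$ of degree at least $r$, connected under adjacency, with the following properties.
\begin{enumerate}[\rm(1)]
\item $g^a$ maps $W$ into $R(i)$, preserves adjacency and raises degrees by $p$.
\item For every vertex $y$ and $k\gg0$, if $g^ky\in R(i)$ then $g^ky\in W\cap g^aW$.
\item There is a map $\varphi\colon\Omega^{r+p}S_i\to\Omega^rS_{g^ai}$, defined over $\Z$, whose lifting has top entries $\pm1$ on $g^aW$.
\end{enumerate}
Moreover one of the following holds for the $T_0$-branch $(U_m)$ of $S_i$:
{\rm(A)} $U_{r+p}=g^aU_r$; {\rm(B)} $g$ is vertical and the lengths tend to infinity; {\rm(C)} $i$ is on $\gamma$.
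\end{proposition}

\begin{proof}
A given finite wall separates only finitely many of the vertices $g^ky$ from $T_0$. So, for (2), we may ignore the descendants of any finite set of zigzags split off from the $T_0$-branch. As in Proposition~\ref{cone}, we may also assume that $j$ is on a line of $T_0$.

\emph{Case A: the lengths do not tend to infinity.} We claim that infinitely many members of bounded length meet a line of $T_0$. This is clear if almost all members meet such a line. Otherwise the branch enters $T_0$ infinitely often, each time through a finite wall $\omega$. After boundedly many steps it lies on one side of $\omega$. If it is outside, it must enter through $\omega$ again, and this happens only finitely often. When it ends up inside, all its vertices have appeared since the entry, so its length is bounded. This proves the claim.

The vertices on lines of $T_0$ form finitely many $G_0$-orbits. Hence $U_{r+p}=hU_r$ for some $h\in G_0$, and the branch repeats under $h$. Then $g^kj=h^lv$ for a fixed $v$ and infinitely many pairs $(k,l)$. As $G$ acts freely, $g$ and $h$ have a common positive power, and we may assume $h=g^a$. Let $W$ consist of all generators of the resolution of $U_r$. Let $\varphi$ be the projection onto $U_{r+p}$ followed by the inclusion of $g^aU_r$.

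\emph{Case B: the lengths tend to infinity and $g$ is vertical.} The branch meets one fixed line infinitely often. Suppose the right end is not advancing. If $b_m$ were not bounded below, it would tend to $-\infty$ by Lemma~\ref{ends}, and $U_m$ would move off to infinity along the ray of the left end. So $b=\liminf b_m$ is finite, and eventually the vertex numbered $b-1$ stays on one wall.

Thus, whether or not both ends advance, some walls are occupied permanently. They lie in $T_0$, since a finite wall separating them from $T_0$ could be met only finitely often. For an end as above, the last two vertices at the times when $b_m=b$ take finitely many values modulo $\langle g\rangle$. Hence each end is advancing or is eventually periodic under a power of $g$.

Take $r$ large, and take $a$ sufficiently divisible, with $p=n(g^a)$. We may assume that by time $r+p$ each advancing end has passed the point at which it left its axis at time $r$. Let $W$ consist of the generators of the resolution of $U_r$, omitting the excursions of advancing ends off their axes and everything split off from these excursions. The excursions move off to infinity, so (1) and (2) hold.

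\emph{Case C: the lengths tend to infinity and $g$ is not vertical.} Say $x(g)>0$. By Lemma~\ref{ends}, an advancing end eventually follows $\gamma$ to the right. Since the lengths tend to infinity, so does the number of generators on $\omega_b$ as $b\to\infty$. By Proposition~\ref{cone} this forces $i$ to be on $\gamma$. The right end is then eventually periodic under a power of $g$.

Take $r$ large, and $a$ so divisible that the part of $g^aU_r$ on $\gamma$ lies strictly to the right of the wall of $i$. Put $p=n(g^a)$. Let $W$ consist of the generators of the resolution of $U_r$ which lie on, or to the right of, the wall of $i$. Then (1) and (2) follow from Lemma~\ref{barrier}.

It remains to define $\varphi$ in Cases B and C. The zigzags $U_{r+p}$ and $g^aU_r$ have a common part. At each of its ends, either both stop, or $U_{r+p}$ continues along a plane to a vertex $w'$ while $g^aU_r$ is in state (i) or (ii) of Lemma~\ref{barrier}. Map the first presentation to the second by $\pm1$ on the common part, by $\pm[w,w']\colon P_{w'}\to P_w$ in state (ii), and by zero elsewhere. For suitable signs this is a map of presentations, because non-trivial paths on different lines multiply to zero. Extend it by zero on the other summands. Then (3) follows from Lemma~\ref{prop}.
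\end{proof}

\section{The components of $\HH^*(\L)/\N$}

\subsection{Cochains and their action}

For $g\in G$, let $C^*(g)$ be the reduced Hochschild complex of $A$, relative to the vertices, with coefficients in $A$ twisted on the right by $g^{-1}$. An $n$-cochain assigns an element of $e_iAe_{g^{-1}j}$ to each sequence of $n$ non-trivial basis paths leading from $i$ to $j$. Lifting paths identifies the corresponding complex of $\L$ with $\bigoplus C^*(g)^{Z_g}$, summed over representatives of the conjugacy classes.

So a class $\zeta\in\HH^n(\L)$ has components $z_g$, for $g\in G$, which are permuted by conjugation. We call $\zeta$ \emph{pure} if only one conjugacy class occurs. Reduction modulo the radical $\rr$ of $A$ gives elements $z_{g,i}\in\Ext^n(S_i,S_{gi})$. We write Yoneda products from left to right, and suppress the translates needed to form powers.

Multiplying the values of a cochain by $\theta_g(g^{-1}j)$ identifies $C^*(g)$ with the analogous complex for $g^\natural$. Substitution in the definition of $q$ shows that, under this identification,
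\begin{equation}\label{twist}
h\in Z_g\ \text{ acts as }\ q(g,h)\,h^\natural.
\end{equation}

Let $(P,d)$ be a minimal complex of projectives, with $d$ written as a matrix of paths. A cochain $\psi\in C^n(g)$ defines a map $F=\psi(d,\dots,d)\colon P\to gP$ which lowers degrees by $n$. Since $d^2=0$, the graded commutator of $d$ and $F$ is $\pm(\delta\psi)(d,\dots,d)$. For cocycles this is the usual action of Hochschild cohomology, and it commutes with all chain maps up to homotopy and the Koszul sign. The top entries of $F$ describe right multiplication by the $z_{g,j}$. In particular
\begin{equation}\label{central}
\xi\, z_{g,j}=\pm z_{g,i}\,g(\xi)\qquad\text{for }\xi\in\Ext^*(S_i,S_j).
\end{equation}
A class of positive degree acts as zero on $\Ext^*(-,P_j)$, since it acts as zero on $P_j$.

\subsection{Restriction to planes and periodic modules}

Let $\gamma$ be an axis. For $g\in L$ choose an isomorphism $t^g\colon Y\to gY$ lowering degrees by $n(g)$. By Lemma~\ref{prop}, every chain map of this degree is a multiple of $t^g$, modulo maps with zero top entries. The $t^g$ thus form a basis of a twisted group algebra $B$ of $L\cong\Z^2$. Its centre is a Laurent polynomial ring in at most two variables. For $\zeta\in\HH^n(\L)$ put $\chi_\gamma(\zeta)=\sum c_gt^g$, where $g\in L$, $n(g)=n$, and $z_g$ acts on $Y$ as $c_gt^g$.

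\begin{lemma}\label{chi}
The map $\chi_\gamma$ is an algebra homomorphism, and its image $R_\gamma$ is central in $B$. For $g\in L$ and $j$ on $\gamma$, we have $c_g\neq0$ if and only if $z_{g,j}\ne0$. In that case $g\in C_\gamma$, and $q(g,h)=\pm1$ for all $h\in L$. If $g$ is a non-trivial power of $g_0$, this holds for all $h\in G_0$.
\end{lemma}

\begin{proof}
If $z_h$ acts on $Y$ with non-zero top entries on infinitely many walls, then $h\gamma=\gamma$ by Lemma~\ref{overlap}. Also $h$ cannot reverse $\gamma$, since $z_{h,j}\ne0$ bounds the distance from $j$ to $hj$. So $h\in L$. By Lemma~\ref{prop}, only components indexed by $L$ therefore contribute to $\chi_\gamma(\zeta\zeta')$, and $\chi_\gamma$ is multiplicative.

If $c_g\ne0$, then $t^g$ commutes with each $t^h$ up to the sign $(-1)^{n(g)n(h)}$. Taking $h=g$ shows that these signs are $1$.

Now pass to $g^\natural$. By Lemmas~\ref{prop} and~\ref{plane} there is a scalar $c$, non-zero exactly when $c_g$ is, such that $z_{g,j}$ is $\pm c$ times the basis element for every $j$ on $\gamma$. If $c\ne0$ then all powers of $z_{g,j}$ are non-zero, so $g\in C_\gamma$. Invariance of $z_g$ under $h\in L$ gives $q(g,h)=\pm1$, by \eqref{twist}. If $g$ is a power of $g_0$, the same $c$ serves for all doubly infinite geodesics in $T_0$, since any two share walls with a third. The argument then applies to all $h\in G_0$.
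\end{proof}

Let $\mathcal P$ be the set of indecomposable summands $U$ of syzygies of simple $\L$-modules such that $\Ext_\L^{>0}(U,\L)=0$ and $U$ is a summand of $\Omega^pU$ for some $p>0$.

\begin{lemma}\label{P}
The set $\mathcal P$ is finite up to isomorphism. Each $U\in\mathcal P$ is periodic, with indecomposable syzygies. There is a graded homomorphism $\chi_U\colon\HH^*(\L)\to K[t]$ such that, for $\zeta$ of degree $n$, $\chi_U(\zeta)\ne0$ exactly when $\zeta$ induces an isomorphism $\Omega^nU\to U$.
\end{lemma}

\begin{proof}
The vanishing of $\Ext_\L^{>0}(U,\L)$ implies that $\Omega^nU$ has no projective summand and has the same stable endomorphism ring as $U$. So it is indecomposable, and $\Omega^pU\cong U$. The syzygies of $U$ either include a short zigzag or form the periodic part of a long sequence. Hence $\mathcal P$ is finite, by \S\ref{branches}. Finally, $U$ is a string module, so its endomorphism ring has residue field $K$. The ring $\bigoplus_{n\ge0}\underline{\Hom}(\Omega^nU,U)$ modulo the non-isomorphisms is therefore $K[t]$.
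\end{proof}

\begin{theorem}\label{detect}
The ideal $\N$ is the intersection of the kernels of the augmentation $\HH^*(\L)\to K$, the maps $\chi_U$ for $U\in\mathcal P$, and the maps $\chi_\gamma$ for wide axes $\gamma$.
\end{theorem}

\begin{proof}
The targets are domains, and each kernel is spanned by pure classes. It suffices to detect a pure non-nilpotent class $\zeta$ of degree $n>0$.

A class which vanishes modulo the radical is nilpotent \cite[Proposition~4.4]{SS}. So there are arbitrarily long non-zero products $z_{g_1}z_{g_2}\cdots z_{g_k}$ in $\Ext^*(S_i,-)$, for some $i$. By \eqref{central}, any factor can be moved to the front. Hence all $g_s$ lie in the finite set $\{g:z_{g,i}\ne0\}$. Moving repeated factors to the front, we find $g$ such that all powers of $z_{g,i}$ are non-zero.

Let $U_{kn}$ be the summand of $\Omega^{kn}S_i$ which has $g^ki$ as a top. Since $z_{g,i}^k$ factors through $U_{kn}$, these summands lie in one branch. The action of $z_g$ gives maps $U_{(k+1)n}\to gU_{kn}$ with non-zero top entry at $g^{k+1}i$.

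Suppose the lengths do not tend to infinity. Then $U_{k'n}=g^{k'-k}U_{kn}$ for some $k<k'$. The composite map between these modules is an isomorphism, by Lemma~\ref{prop}. Thus $z_g\colon\Omega^nU\to gU$ is a split epimorphism for $U=U_{kn}$. So $z_g$ acts injectively on $\Ext^{>0}(gU,P_j)$, and these groups vanish. The $\L$-module corresponding to $U$ is therefore in $\mathcal P$, and $\Omega^nU=gU$. The other components of $\zeta$ give non-isomorphisms $gU\to hU$. Hence $\chi_U(\zeta)\ne0$.

Suppose the lengths tend to infinity. For any $D'$, infinitely many of the zigzags $g^{-k}U_{kn}$ agree within distance $D'$ of $i$. Take $D'$ large. By Lemma~\ref{ends} there are then $k<k'$ and a wide axis $\gamma$ such that a long stretch of this common part lies on both $g^{-k}\gamma$ and $g^{-k'}\gamma$. With $a=k'-k$, Lemma~\ref{overlap} gives $g^a\gamma=\gamma$. By Lemma~\ref{prop}, $z_{g,y}^a\ne0$ for some $y$ on $\gamma$. By Lemmas~\ref{plane} and~\ref{prop}, $z_g^a$ has non-zero top entries at all generators of $Y$, and hence so has $z_g$. As in Lemma~\ref{chi}, $g\in L$, and $\chi_\gamma(\zeta)\ne0$.
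\end{proof}

\section{The non-nilpotent elements of $\HH^*(\L)$}

Fix a wide axis $\gamma$, and let $g\in L\cap C_\gamma$ be as in Definition~\ref{regular}. We say that the ray through $g$ is \emph{attained} if some $t^h$, with $h\ne1$ on this ray, occurs in an element of $R_\gamma$.

\subsection{Lifting from the simple modules}

\begin{proposition}\label{lift}
Suppose that {\rm(R2)} holds and that $\Sigma_g$ has finitely many $Z_g$-orbits. Suppose also that for each $i\in\Sigma_g$ there are $a>0$ and an element $\varepsilon_i\in\Ext^{n(g^a)}(S_i,S_{g^ai})$, defined over $\Z$, such that the multiplication maps
\[
\Ext^*(S_{g^ai},S_{g^kj})\to\Ext^*(S_i,S_{g^kj}),\quad
\Ext^*(S_{g^{-k}j},S_i)\to\Ext^*(S_{g^{-k}j},S_{g^ai})
\]
are bijective over $\Z$, for each $j$ and $k\gg0$. Then the ray through $g$ is attained.
\end{proposition}

\begin{proof}
As $i$ is linked to some vertex, all powers of $\varepsilon_i$ are basis elements. Passing to powers, we may assume that $a=1$ for all $i$ and that $q(g,-)=1$. By \eqref{twist} we may then work with the action $\natural$. Choose the signs of the $\varepsilon_i$ equivariantly under $Z_g$.

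Let $i,j\in\Sigma_g$ and let $\xi\in\Ext^*(S_i,S_{g^kj})$ be a basis element, with $k\gg0$. Then $\varepsilon_i\xi=\pm\xi\varepsilon_j$, since both sides are basis elements. Put $z_i=\varepsilon_i^2$ for $i\in\Sigma_g$, put $z_i=0$ otherwise, and replace $g$ by $g^2$. Then $n=n(g)$ is even, and for all such $\xi$
\begin{equation}\label{comm}
z_i\xi=\xi z_j.
\end{equation}

Suppose that $\psi\in C^n(g)^{Z_g}$ represents $(z_i)$ modulo $\rr$, and that $\delta\psi$ has values in $\rr^s$. Such a $\psi$ exists for $s=1$, since $Z_g$ acts freely on the vertices. For each basis path $u\colon i\to j$ of $\rr^s/\rr^{s+1}$, the coefficient of $u$ in $\delta\psi$ defines a class $o_u\in\Ext^{n+1}(S_i,S_{gj})$. If all $o_u$ vanish, we can alter $\psi$ by an invariant cochain with values in $\rr^s$ so as to increase $s$. The corresponding classes for the cup power $\psi^k$ are
\[
o_u^{(k)}=\sum_{l=0}^{k-1}z_i^l\,o_u\,z_j^{k-1-l}\in\Ext^*(S_i,S_{g^kj}).
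\]
We show that they all vanish for some $k$. Since $\rr$ is nilpotent, induction on $s$ then gives an invariant cocycle lifting a power of $(z_i)$, and Lemma~\ref{chi} finishes the proof.

If neither $i$ nor $j$ is in $\Sigma_g$, then $o_u^{(k)}=0$ for $k\ge2$. The other paths form finitely many orbits, so it suffices to treat each for $k\gg0$. If exactly one of $i,j$ is in $\Sigma_g$, then they are not linked and the whole group vanishes.

Let $i,j\in\Sigma_g$, and suppose that $z_i^lo_u\ne0$ for all $l$. Let $F=\psi(d,\dots,d)$ on $R(i)$, and let $\Phi$ be a chain map lifting $z_i$. For large $l$, the vertices $v=g^{l+1}i$ and $w=g^{l+1}j$ are generators of both $R(i)$ and $R(gi)$, in corresponding consecutive degrees. As in Lemma~\ref{prop}, the $(v,w)$ entry of
\[
d(F-\Phi)-(F-\Phi)d=\pm(\delta\psi)(d,\dots,d)
\]
involves only the top entries of $F-\Phi$ at $v$ and $w$. These vanish by \eqref{comm}, because $F$ gives right multiplication and $\Phi$ gives left multiplication. But the same entry on the right-hand side represents $\pm z_i^lo_u$, a contradiction.

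So $z_i^lo_u=0$ for some $l$. Left multiplication by $z_i$ is eventually injective, so also $o_uz_j^{l'}=0$ for large $l'$. Hence $o_u^{(k)}=0$ for $k\gg0$.
\end{proof}

\subsection{The interior and the boundary of the cone}

\begin{theorem}\label{interior}
If $\gamma$ is resonant, then every rational ray in the interior of $C_\gamma$ is attained.
\end{theorem}

\begin{proof}
By Proposition~\ref{cone}, $Z_g$ preserves $\gamma$, and $\Sigma_g$ is the set of vertices on $\gamma$. Thus $L$ has index at most two in $Z_g$, and (R2) holds. For $i$ on $\gamma$ and large $a$ we have $g^ai\in R(i)$; let $\varepsilon_i$ be the basis element. For $k\gg0$, the groups in Proposition~\ref{lift} are $\Z$ if $j$ is on $\gamma$, and zero otherwise. The maps are bijective by Lemma~\ref{plane} and its dual.
\end{proof}

\begin{theorem}\label{boundary}
A boundary ray of $C_\gamma$ is attained if and only if it is regular.
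\end{theorem}

\begin{proof}
Suppose that $t^g$ occurs in $\chi_\gamma(\zeta)$, with $\zeta$ homogeneous. After replacing $\zeta$ by a power, $g$ is a power of $g_0$ if it is vertical. Then (R2) holds by Lemma~\ref{chi}. Let $\Sigma'$ be the set of $i$ for which all powers of $z_{g,i}$ are non-zero. It is $Z_g$-stable and contains the vertices on $\gamma$.

Let $i\in\Sigma'$. Then $g^ki$ is a generator of $R(i)$ of degree $kn(g)$ for all $k$. So Proposition~\ref{periodic} applies, with $p=an(g)$. The action of $z_g^a$ has a non-zero top entry at $g^ki\in g^aW$, and hence at every element of $g^aW$. Therefore
\[
z_g^a\colon\Ext^*(S_{g^ai},g^kM)\to\Ext^*(S_i,g^kM)
\]
is bijective for $k\gg0$ when $M$ is simple. By the five lemma this holds for every $M$ of finite length. For $M=P_j$ the map is zero, so $\Ext^*(S_i,P_{g^kj})=0$. If $g^kj\in R(i)$ for infinitely many $k$, then injectivity and \eqref{central} give $j\in\Sigma'$. Together with the dual argument, this shows that $\Sigma_g\subseteq\Sigma'$ and that (R1) holds.

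Conversely, let the ray be regular and let $i\in\Sigma_g$. We verify the hypotheses of Proposition~\ref{lift}, working over $\Z$, where (R1) remains true by Lemma~\ref{free}. By duality we may assume that $g^kj\in R(i)$ for some $j$ and infinitely many $k$. Take $\varphi$ from Proposition~\ref{periodic}. Its $l$-th iterate defines an element in the target of the connecting map
\[
\Ext^{lp}(S_i,S_{g^{la}i})\longrightarrow\Ext^{lp+r}(S_i,\Omega^rS_{g^{la}i}).
\]
For $l\gg0$ this map is bijective, by (R1) applied to the first $r$ terms of $R(i)$. Let $\varepsilon_i$ be the preimage. In high degrees its lifting is homotopic to that of the iterate, up to sign. So left multiplication by $\varepsilon_i$ is bijective as required.

In particular all powers of $\varepsilon_i$ are non-zero, so the dual construction also applies to $i$. It gives an element which acts bijectively on the right. Suitable powers of the two elements are basis elements of the same group, so they agree up to sign.

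To check the degree, let $g^kj\in R(i)$ for infinitely many $k$. The degrees of these generators are $kp/a+O(1)$, and the same formula holds with the ratio belonging to $j$. So $p/a$ is constant along links. It is also $Z_g$-invariant, and it equals $n(g)$ on $\gamma$ by Lemma~\ref{plane}. Hence it equals $n(g)$ throughout $\Sigma_g$.

It remains to count orbits. As in Theorem~\ref{detect}, the summands through which the powers of $\varepsilon_i$ factor lie in one branch. This is the $T_0$-branch, since no finite wall separates infinitely many $g^ki$ from $T_0$. We go through the cases of Proposition~\ref{periodic}.

In case (A), $\Ext^{>0}(U_r,P_j)$ is a summand of $\Ext^*(S_i,P_{g^{ka}j})$ for all $k\ge0$, so it vanishes. Thus $U_r$ lifts a module in the finite set $\mathcal P$, and the generators of its resolution form finitely many $\langle g\rangle$-orbits. If both $U_r$ and $hU_r$ arise in this way, then $h$ conjugates a positive power of $g$ to another such power. So $h$ preserves $T_0$ and, when $g$ is not vertical, the oriented axis $\gamma$. That is, $h\in Z_g$. Hence case (A) gives finitely many $Z_g$-orbits.

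In case (B) the branch is eventually a long sequence with permanent walls in $T_0$, and there are finitely many of these up to $G_0$. For large $k$, a vertex $g^ki$ of the branch lies on a wall of $T_0$ or in a periodic end. This gives finitely many $G_0$-orbits. In case (C) the vertex $i$ is on $\gamma$, and such vertices form finitely many $L$-orbits.
\end{proof}

\section{Finite generation}

\begin{proposition}\label{Rgamma}
Let $\gamma$ be a wide axis. If $\gamma$ is not resonant, then $R_\gamma=K$. If $\gamma$ is resonant, then $R_\gamma$ has Krull dimension two, and it is finitely generated if and only if both boundary rays of $C_\gamma$ are regular.
\end{proposition}

\begin{proof}
If some $t^g$ with $g\ne1$ occurs in $R_\gamma$, then $q(g,-)=\pm1$ on $L$. Since $q$ is alternating and $L$ has rank two, $\gamma$ is resonant. Assume this from now on.

Write $\bar g$ for the mirror image $(-x(g),n(g))$. Two distinct elements of $L$ of the same degree can be conjugate in $G$ only under an element which reverses $\gamma$. If no such element exists, then each pure class maps to a multiple of a single $t^g$. If one exists, then $C_\gamma$ is symmetric. A pure class with non-zero image then maps to a vertical monomial, or to $\alpha t^g+\beta t^{\bar g}$ with $\alpha\beta\ne0$.

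In both cases Theorem~\ref{interior} shows that $R_\gamma$ has transcendence degree two. For a subalgebra of a finitely generated commutative domain, Krull dimension equals transcendence degree \cite{Gi}.

Suppose $R_\gamma$ is finitely generated. The exponents in the generators span a closed subcone of $C_\gamma$, which contains all interior rational rays by Theorem~\ref{interior}. So it is $C_\gamma$, and both boundary rays are attained.

Conversely, suppose both rays are attained, say at $g_1$ and $g_2$. The span $B'$ of the $t^g$, for $g\in L\cap C_\gamma$, is a finite module over the central subalgebra $K[t^{g_1},t^{g_2}]$. If $\gamma$ is not reversed, this subalgebra lies in $R_\gamma$. If $\gamma$ is reversed, take $g_2=\bar g_1$. Then $R_\gamma$ contains $u=\alpha t^{g_1}+\beta t^{g_2}$. By Theorem~\ref{interior} it also contains a power $v$ of $t^{g_1}t^{g_2}$. Both $t^{g_1}$ and $t^{g_2}$ are integral over $K[u,v]$. In either case $B'$ is a finite module over a finitely generated subalgebra of $R_\gamma$, and hence so is $R_\gamma\subseteq B'$. Theorem~\ref{boundary} completes the proof.
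\end{proof}

\begin{example}\label{ex}
Let $Q$ have vertices $1,2$, a loop $a$ at $1$, a loop $d$ at $2$, and arrows $b\colon1\to2$ and $c\colon2\to1$. Over any field $K$ put
\[
\L=KQ/(a^2,\ cb,\ bd,\ dc,\ d^2,\ cab,\ abc-bca).
\]
This algebra is special biserial, with basis $e_1,a,b,ab,bc,abc,e_2,c,ca,d$. The cycles of $\sigma$ are $(a,b,c)$ and $(d)$. The walls over vertex $1$ are infinite, and each line over $abc$ carries two of them. So $T_0$ is an axis $\gamma$.

Let $j$ be on $\gamma$. In the $T_0$-branch of $S_j$, the end which begins with $a$ reaches a new wall of $\gamma$ at every step. The other end begins with $b$. It passes through the vertices $y_k=\nu^kj+1$ over $2$, because $f(y_k)=y_{k+1}$, and it never reaches the next wall of $\gamma$. Hence $C_\gamma=\{0\le x\le n\}$. As $q=1$, the axis is resonant.

Each $y_k$ is a cut of $U_{2k+1}$, with neighbours along the paths $ca$ and $d$. Consider the map $\Omega U_{2k+1}\to P_{y_k}$ which is the inclusion on the child generated by $d$, and is zero on the other child. An extension to the projective cover would be the identity on $P_{y_k}$ and zero on the other tops. It would then be non-zero on the other child. So $\Ext^{2k+2}(S_j,P_{y_k})\ne0$ for all $k$, and (R1) fails on the vertical ray. Thus the quotient $R_\gamma$ of $\HH^*(\L)/\N$ is not finitely generated.
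\end{example}

\section{Summary}

The preceding sections combine to give the following result.

\begin{theorem}\label{main}
Let $\L$ be an indecomposable special biserial algebra over any field $K$.
\begin{enumerate}[\rm(1)]
\item The ring $\HH^*(\L)/\N$ has finitely many minimal primes and Krull dimension at most two. Its irreducible components of dimension two are in bijection with the $G$-orbits of resonant axes.
\item It is a finitely generated $K$-algebra if and only if, for every resonant axis $\gamma$, both boundary rays of $C_\gamma$ are regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Axes in one orbit give the same kernel. So Theorem~\ref{detect} presents $\HH^*(\L)/\N$ as a subdirect product of finitely many domains. These are the rings $R_\gamma$, and graded subalgebras of rings $K[t]$, which are finitely generated of dimension at most one. Resonant axes in different orbits give different kernels, because a pure class on a non-vertical interior ray of $C_\gamma$ is killed by $\chi_{\gamma'}$ unless $\gamma'\in G\gamma$.

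A finite subdirect product of Noetherian rings is Noetherian, and a connected graded commutative Noetherian algebra is finitely generated. Both assertions now follow from Proposition~\ref{Rgamma}.
\end{proof}

\begin{corollary}
The conjecture of \cite{SS} holds for every special biserial algebra without a resonant axis. This includes those of finite representation type, and those for which $\nu$ has no cycle on the vertices of $Q$. Over every field, it fails for a special biserial algebra of dimension ten.
\end{corollary}

\begin{proof}
An axis requires a cycle of $\nu$, and its plane gives string modules of unbounded length. The last assertion is Example~\ref{ex}.
\end{proof}

For a resonant axis, (R2) is automatic on a ray which is not vertical. If $\L$ is Gorenstein, then (R1) is automatic, since the groups concerned vanish above a fixed degree, and in each degree they vanish for $k\gg0$. A Gorenstein special biserial algebra therefore satisfies the conjecture exactly when $q(g_0,-)$ has finite order on $G_0$ for each resonant axis whose cone has a vertical boundary ray.

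For the algebras $\L_N$ of \cite{ST} we have $q=1$, and the syzygies of the simple modules are indecomposable, with lengths tending to infinity. So there is a resonant axis, and we recover that $\HH^*(\L_N)/\N$ is finitely generated of Krull dimension two.

\end{document}
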